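\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Supp}{Assumption}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\theSupp}{\Alph{Supp}}

\title{Kolmogorov widths of weighted Sobolev classes with two
restrictions: exact orders including the limiting cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Orders of widths of weighted Sobolev classes have been under study for
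half a century, starting with El Kolli \cite{elk} and Triebel
\cite{tri}. This paper deals with classes in which both the function
and its derivatives of the highest order are restricted, in two
different metrics.

Throughout, $r,d\in\N$, $1<p_0,p_1\le\infty$ and $1<q<\infty$. Let
$g,w,v$ be positive measurable functions on a domain
$\Omega\subset\R^d$. We write $\|f\|_{L_{q,v}}=\|vf\|_{L_q(\Omega)}$,
denote by $\nabla^rf$ the vector of distributional derivatives of order
$r$, and put
$$
M=\{f:\ \|\nabla^rf/g\|_{L_{p_1}(\Omega)}\le1,\
\|wf\|_{L_{p_0}(\Omega)}\le1\}.
$$
The Kolmogorov width $d_n(K,X)$ is the infimum of
$\sup_{f\in K}\dist(f,X_n)$ over all subspaces $X_n\subset X$ with
$\dim X_n\le n$.

For $p_0=p_1$, widths of such classes were estimated by Triebel
\cite{tri}, Lizorkin and Otelbaev \cite{lo}, and Mynbaev and Otelbaev
\cite{mo}. For arbitrary $p_0,p_1$, Vasil'eva \cite{v1} determined the
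order of $d_n(M,L_{q,v})$ in the three examples recalled below. The
answer is $n^{-\min_j\theta_j}$ for a finite list of exponents
$\theta_j$. It is proved under two kinds of restrictions: the parameters
satisfy the inequalities (\ref{old}), and the minimum is attained only
once. In \cite{v2} she considered parameters for which some of these
inequalities are reversed. There $M$ is replaced, apart from special
cases, by a smaller class $\widehat M$, and the orders are again powers
of $n$. Coincidence of exponents is a delicate matter already for one
Sobolev class. It covers the critical value of small smoothness (see
Kulanin \cite{kul} and Malykhin \cite{mal}) and the limiting case for
polynomial weights excluded in \cite{zf}.

We obtain one formula, with the exact power of the logarithm, that needs
neither kind of restriction. For $\widehat M$ it gives the order in all
three examples whenever the class is relatively compact. For $M$ the same
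is true on $\R^d$, and for power weights on a uniform domain with a flat
singular set. On a general John domain we prove the formula for $M$ in a
range larger than that of \cite{v1}, and we show that some restriction is
unavoidable there.

\begin{Def}
A bounded domain $\Omega$ is a John domain if there are $a_0>0$ and
$x_*\in\Omega$ such that each $x\in\Omega$ is joined to $x_*$ by a curve
$\gamma$, parametrized by arc length from $x$, with
$\dist(\gamma(t),\partial\Omega)\ge a_0t$. It is uniform if, in addition,
any $x,y\in\Omega$ are joined by a curve of length $T\le|x-y|/a_0$ with
$\dist(\gamma(t),\partial\Omega)\ge a_0\min\{t,T-t\}$.
\end{Def}

\begin{Def}
A nonempty compact set $\Gamma\subset\R^d$ is an $h$-set if it is the
support of a finite measure $\mu_\Gamma$ with
$\mu_\Gamma(B_t(\xi))\asymp h(t)$ for $\xi\in\Gamma$, $0<t\le1$.
\end{Def}

Here $B_t(\xi)$ is the Euclidean ball of radius $t$ about $\xi$. The
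constants in $\lesssim$ and $\asymp$ may depend on the domain, on $\Gamma$
and on the numerical parameters, but not on $n$.

The answer is expressed through $s_*=r/d$ and three numbers
$\gamma_*\ge0$, $\alpha_*,\mu_*\in\R$ attached to each example. For
$0\le\tau\le1$ let
$$
\frac1{p_\tau}=\frac{1-\tau}{p_0}+\frac\tau{p_1},\qquad s_\tau=\tau s_*,
\qquad \alpha_\tau=(1-\tau)\alpha_*-\tau\mu_*,
$$
$$
\Phi_\tau(t,m,u)=-\alpha_\tau t-s_\tau m-u/p_\tau .
$$
Compactness is governed by the following condition: for some
$\tau\in[0,1]$
\begin{equation}\tag{C}
s_\tau>(1/p_\tau-1/q)_+,\qquad \alpha_\tau>\gamma_*(1/q-1/p_\tau)_+ .
\end{equation}

\begin{Def}\label{exps}
Let {\rm(C)} hold. On the polyhedron
$$
\Pi=\{(t,m,u):\ t\ge0,\ m\ge0,\ -m\le u\le\gamma_*t,\ \gamma_*t+m\ge1\}
$$
consider the concave function
$$
\Psi=\min\{\Phi_0,\Phi_1\}+
\begin{cases}u/q,&q\le2,\\
\min\{u/q,\ (u+m-1)/2+\gamma_*t/q\},&q>2.\end{cases}
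$$
Let $-\theta_*$ be its maximum and $F$ the set where it is attained. Let
$j_1$ be the dimension of the projection of $F$ to the $t$-axis, and
$j_1+j_2$ the dimension of its projection to the $(t,m)$-plane. With
$\bar q=\max\{q,2\}$, put
$$
\kappa=\begin{cases}s_*+1/q-1/p_1,&\theta_*=s_*,\\
\max\{2\theta_*/\bar q,\ \theta_*-1/2+1/\bar q\},&\theta_*\ne s_*.
\end{cases}
$$
\end{Def}

Thus $j_1,j_2\in\{0,1\}$. The formula to be proved is
\begin{equation}\label{main}
d_n(\,\cdot\,,L_{q,v}(\Omega))\asymp
n^{-\theta_*}(\log n)^{j_1\kappa+j_2\theta_*},\qquad n\ge2.
\end{equation}

In the first two examples $\Omega$ is a John domain,
$\Gamma\subset\partial\Omega$ is an $h$-set and
$\delta(x)=\dist(x,\Gamma)$. In the third one $\Omega=\R^d$ and
$\delta(x)=1+|x|$. Up to a constant factor, the class of \cite{v2} is
$$
\widehat M=\{f\in M:\ \|f/(g\delta^r)\|_{L_{p_1}(\Omega)}\le1\}.
$$
Two more conditions occur in the statements:
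\begin{equation}\tag{D}
\alpha_*+\mu_*\ge0\ \text{ if }p_0\le p_1,\qquad
\alpha_*+\mu_*>\gamma_*(1/p_1-1/p_0)\ \text{ if }p_0>p_1;
\end{equation}
\begin{equation}\tag{P}
\delta^l\in L_{p_0,w}(\Omega)\ \Longrightarrow\ \delta^l\in
L_{q,v}(\Omega)\qquad(l=0,\dots,r-1).
\end{equation}

{\bf The first example.} Let $h(t)=t^\theta$, $0\le\theta<d$, and
$g=\delta^{-\beta}$, $w=\delta^{-\sigma}$, $v=\delta^{-\lambda}$. Here
$$
\gamma_*=\theta,\qquad\alpha_*=\sigma-\lambda+\frac dq-\frac d{p_0},\qquad
\mu_*=\beta+\lambda-r-\frac dq+\frac d{p_1}.
$$

\begin{Trm}\label{t1}
If {\rm(C)} fails, neither $M$ nor $\widehat M$ is a relatively compact
subset of $L_{q,v}(\Omega)$. If {\rm(C)} holds, then {\rm(\ref{main})} is
true for $\widehat M$. It is also true for $M$ in each of the following
cases:

{\rm(a)} condition {\rm(D)} holds;

{\rm(b)} $\lambda<(d-\theta)/q$;

{\rm(c)} $\Omega$ is uniform and {\rm(P)} holds.

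\noindent If $\Gamma$ lies in a hyperplane and {\rm(P)} fails, then
$M\not\subset L_{q,v}(\Omega)$.
\end{Trm}

{\bf The second example.} Write $\Log t=\log(2+1/t)$. Let
$h(t)=\Log^{-\gamma}t$, $\gamma\ge0$, and
$$
g=\delta^{-\beta}\Log^\mu\delta,\qquad w=\delta^{-\sigma}\Log^\alpha\delta,
\qquad v=\delta^{-\lambda}\Log^\nu\delta,
$$
where $\beta+\lambda=r+d/q-d/p_1$ and $\sigma-\lambda=d/p_0-d/q$. Here
$\gamma_*=\gamma+1$, $\alpha_*=\alpha-\nu$, $\mu_*=\mu+\nu$.

\begin{Trm}\label{t2}
If {\rm(C)} fails, neither $M$ nor $\widehat M$ is a relatively compact
subset of $L_{q,v}(\Omega)$. If {\rm(C)} holds, then {\rm(\ref{main})} is
true for $\widehat M$. It is also true for $M$ in each of the following
cases:

{\rm(a)} condition {\rm(D)} holds;

{\rm(b)} $\lambda<d/q$;

{\rm(c)} $\Omega$ is uniform and $\lambda-d/q\notin\{0,\dots,r-1\}$.
\end{Trm}

{\bf The third example.} Let $\Omega=\R^d$, $g=\delta^\beta$,
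$w=\delta^\sigma$, $v=\delta^\lambda$. Here
$$
\gamma_*=0,\qquad\alpha_*=\sigma-\lambda+\frac d{p_0}-\frac dq,\qquad
\mu_*=\beta+\lambda+r+\frac dq-\frac d{p_1}.
$$

\begin{Trm}\label{t3}
The class $\widehat M$ is a relatively compact subset of $L_{q,v}(\R^d)$
if and only if {\rm(C)} holds, and $M$ is one if and only if {\rm(C)} and
{\rm(P)} hold. For each of the two classes, {\rm(\ref{main})} is true
whenever the class is relatively compact.
\end{Trm}

In the range of \cite{v1} the answer can be read from a table. Put
$s'=s_*+1/p_0-1/p_1$, $s''=s_*+1/q-1/p_1$ and
$\Delta=\alpha_*+\mu_*+\gamma_*s'$. The inequalities assumed in \cite{v1}
are
\begin{equation}\label{old}
s'>0,\quad s''>0,\quad\alpha_*+\mu_*>0,\quad
\alpha_*+\mu_*+\gamma_*(1/p_0-1/p_1)>0,
\end{equation}
and the exponents used there are built from
$$
\tilde\theta=\frac{s_*(\alpha_*+\gamma_*/p_0-\gamma_*/q)}\Delta,\qquad
\hat\theta=\frac{\alpha_*s''+\mu_*(1/q-1/p_0)}\Delta .
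$$

\begin{Cor}\label{cor}
In any of the three examples assume {\rm(\ref{old})}, and let
$\tilde\theta>0$ if $p_0\ge q$, $\hat\theta>0$ if $p_0<q$. Attach a point
of the plane to each of six numbers as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
s_*&s''+\frac12-\frac1{\bar q}&\frac{\bar q}2s''&\tilde\theta&
\hat\theta+\frac12-\frac1{\bar q}&\frac{\bar q}2\hat\theta\\ \hline
(0,1)&(0,1)&(0,\frac{\bar q}2)&(s_*,1)&(s',1)&
(\frac{\bar q}2s',\frac{\bar q}2)
\end{array}
$$
Then $\theta_*$ is the least of these numbers. Let $S$ be the convex hull
of the points whose numbers equal $\theta_*$. Then
$$
d_n(M,L_{q,v})\asymp n^{-\theta_*}\cdot\begin{cases}
1,&S\text{ is a point},\\
(\log n)^{\theta_*},&S\text{ is a vertical segment},\\
(\log n)^{\hat\theta},&S\text{ is any other segment},\\
(\log n)^{\theta_*+\hat\theta},&\dim S=2.\end{cases}
$$
\end{Cor}

For instance, let $p_0=p_1=d/r\le2<q$ and $\alpha_*>-\mu_*=\gamma_*/q$.
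Then the order is $n^{-1/2}(\log n)^{1/2+1/q}$.

Remarks \ref{r1} and \ref{r2} show that uniformity in Theorem \ref{t1}(c)
and the exclusion of integers in Theorem \ref{t2}(c) cannot be dropped. We
do not determine the widths of $M$ in the cases left outside Theorems
\ref{t1} and \ref{t2}.

Upper and lower estimates for abstract classes are proved in \S2 and \S3.
They are applied to Sobolev classes in \S4 and \S5. The two-parameter
decomposition and the numbers $s_*,\gamma_*,\alpha_*,\mu_*$ come from
\cite{v1}. Vasil'eva has also expressed exponents of widths through
extrema of piecewise affine functions \cite{v3}. Estimating the blocks of
the decomposition one at a time loses logarithms. We therefore sum them
pointwise, in the spirit of Hedberg's use of the maximal function
\cite{hed}, with weights supplied by a linear program. The lower estimate
develops the averaging method of Gluskin \cite{glu}, Malykhin \cite{mal}
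and Malykhin and Ryutin \cite{mr}.

\section{Upper estimates for widths of abstract classes}

In \S2 and \S3 the numbers $s_*>0$, $\gamma_*\ge0$, $\alpha_*$, $\mu_*$
are arbitrary. For $t,m\ge0$ we have
\begin{multline}\label{cone}
\max_{-m\le u\le\gamma_*t}(\Phi_\tau+u/q)=\\
-\bigl(\alpha_\tau-\gamma_*(1/q-1/p_\tau)_+\bigr)t
-\bigl(s_\tau-(1/p_\tau-1/q)_+\bigr)m.
\end{multline}
In this section (C) is assumed. Then $\Psi\le-c(t+m)$ on $\Pi$. So the
maximum in Definition \ref{exps} exists, $\theta_*>0$, and $F$ is compact.

{\bf The linear program.} Consider the following linear forms in
$z=(t,m,u,b,e)\in\R^5$ and two parameters $L$, $a$:
\begin{gather*}
\ell_0=\Phi_0-b,\qquad\ell_1=\Phi_1-b,\qquad\ell_2=b+u/q-e,\\
\ell_3=b+(u+m-L)/2+(\gamma_*t+a)/q-e,\qquad\ell_4=\gamma_*t+a+m-L,\\
\ell_5=\gamma_*t+a-u,\qquad\ell_6=u+m,\qquad\ell_7=m,\qquad\ell_8=t.
\end{gather*}
For $q\le2$ the form $\ell_3$ is omitted, and $y_3=0$ below. The maximum
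of $e$ subject to $\ell_k(z;1,0)\ge0$ is $-\theta_*$, and the optimal set
$\mathcal F$ projects onto $F$. Let $I$ be the set of $k$ such that
$\ell_k(\cdot;1,0)=0$ on $\mathcal F$. Fix $z^0\in\mathcal F$ with
$\ell_k(z^0;1,0)>0$ for all $k\notin I$. The affine hull of $\mathcal F$
is $z^0+H$, where $H=\{z:\ \ell_k(z;0,0)=0,\ k\in I\}$.

A dual solution is a vector $y\ge0$ such that
$\sum y_k\ell_k(z;1,0)=-\theta_*-e$ for all $z$. Substituting $z^0$, we
see that $y_k=0$ for $k\notin I$. By the strict complementarity theorem
\cite{gt}, some dual solution $y^*$ has $y^*_k>0$ for all $k\in I$. Fix
it and put $\tau_*=y_1^*$.

For any dual solution let $\tau=y_1$, and let
$\kappa(y)=y_3/q+y_4+y_5$ be the coefficient of $a$ in $\sum y_k\ell_k$.
Comparing coefficients gives
\begin{equation}\label{dual}
\begin{gathered}
y_0+y_1=y_2+y_3=1,\qquad\theta_*=y_3/2+y_4,\qquad
s_\tau=\theta_*+y_6+y_7,\\
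1/q-1/p_\tau=y_5-y_6-y_3(1/2-1/q),\\
\alpha_\tau=\gamma_*\kappa(y)+y_8,\qquad
s_\tau+1/q-1/p_\tau=\kappa(y)+y_7 .
\end{gathered}
\end{equation}

\begin{Lem}\label{lp}
{\rm(i)} We have $1\in I$. If $\gamma_*>0$, then {\rm(C)} holds with
$\tau=\tau_*$. If $q\le2$, then $4\in I$ and $j_2=0$.

{\rm(ii)} If $j_1=1$, then $\kappa(y)=\kappa>0$ for every dual solution,
and there is $z^1$ with $\ell_k(z^1;0,1)=0$ for all $k\in I$.

{\rm(iii)} Let $\zeta_2=(0,1,0,0,0)$ and $\zeta_3=(0,1,0,-1/2,0)$. Then
$\zeta_2\notin H$. If $q>2$ and $\zeta_3\in H$, then $p_1=2$,
$s_*=\theta_*=1/2$, $\tau_*=j_2=1$, $\kappa=1/q$ and
$q\mu_*+\gamma_*\le0$; equality in the last relation implies $j_1=1$.
\end{Lem}

\begin{proof}
(i) By (\ref{dual}), $s_\tau\ge\theta_*>0$, so $y_1>0$. Also
$\kappa(y)>y_5\ge(1/q-1/p_\tau)_+$. With (\ref{dual}) this gives the first
inequality in (C), and the second one if $\gamma_*>0$. If $q\le2$, then
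$y_4=\theta_*>0$, so $\gamma_*t+m=1$ on $F$.

Before going on, we show that
\begin{equation}\label{five}
5\in I\ \Longrightarrow\ 2,4\in I.
\end{equation}
If $y_3^*=0$, then $y_2^*=1$ and $y^*_4=\theta_*$. If $y_3^*>0$ and
$5\in I$, then $0=\ell_3=\ell_2+\ell_4/2$ on $\mathcal F$. In both cases
$2,4\in I$.

(ii) If $\theta_*=s_*$, then (\ref{dual}) forces $\tau=1$ and $y_7=0$, so
$\kappa(y)=s_*+1/q-1/p_1$.

Let $\theta_*\ne s_*$, and suppose that $5\in I$. Then
$\{1,2,4,5\}\subset I$. Hence the affine function
$t\mapsto(\Phi_1+u/q)(t,1-\gamma_*t,\gamma_*t)$ equals $-\theta_*$ for more
than one $t$. At $t=0$ it equals $-s_*$, a contradiction. So $5\notin I$
and $\kappa(y)=y_3/q+y_4$. For $q\le2$ this is $\theta_*$. For $q>2$ there
are two possibilities.
\begin{itemize}
\item If $4\notin I$, then $\theta_*=y_3/2\le1/2$ and
$\kappa(y)=2\theta_*/q$.
\item If $4\in I$, then $\ell_2=\ell_3+(1/2-1/q)\ell_5$ on $\mathcal F$, so
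$2\notin I$. Then $y_3=1$, $\theta_*\ge1/2$ and
$\kappa(y)=\theta_*-1/2+1/q$.
\end{itemize}
In all cases $\kappa(y)=\kappa$.

Now suppose that $\sum_{k\in I}c_k\ell_k(z;0,0)\equiv0$. Then
$\sum c_k\ell_k(z;1,0)$ is constant and vanishes at $z^0$. So
$y^*+\varepsilon c$ is a dual solution for small $\varepsilon$. Since
$\kappa(y^*+\varepsilon c)=\kappa(y^*)$, we get
$\sum c_k\ell_k(0;0,1)=0$. This is the solvability condition of the linear
system for $z^1$.

(iii) We have $\ell_1(\zeta_2;0,0)=-s_*\ne0$. Let $\zeta_3\in H$.
Evaluating the forms at $\zeta_3$, we find $s_*=1/2$ and
$I\subset\{1,3,5,8\}$; also $j_2=1$. By (\ref{five}), $5\notin I$. Now
(\ref{dual}) gives $y_1^*=y_3^*=1$, $\theta_*=1/2$, $p_1=2$ and
$y_8^*=-\mu_*-\gamma_*/q$. If $y_8^*=0$, then $I=\{1,3\}$ and
$(1,0,0,\mu_*,0)\in H$, so $j_1=1$.
\end{proof}

If $j_1=0$, put $z^1=0$. From now on $L$ is a large real number, and
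\begin{equation}\label{V}
a=j_1\log_2L,\qquad V=-\theta_*L+\kappa a,\qquad\mathcal A=Lz^0+az^1+H.
\end{equation}
All forms are taken at these values of $L$ and $a$. Thus $\mathcal A$ is
given by the equations $\ell_k=0$, $k\in I$. Moreover,
$\sum y_k^*\ell_k=V-e$; in particular, $e=V$ on $\mathcal A$.

Call a segment $[\tau',\tau'']\subset[0,1]$ admissible if it is a
neighbourhood of $\tau_*$ in $[0,1]$ and contains a point satisfying (C).
The segment $[0,1]$ is admissible. Other segments will be needed only once
in \S4.

\begin{Lem}\label{sharp}
Let $[\tau',\tau'']$ be admissible. There are $c_0,\varepsilon_0>0$,
independent of $L$, with the following property. If
$b\le\min\{\Phi_{\tau'},\Phi_{\tau''}\}$ and
$\ell_k(z)\ge-\varepsilon_0\dist(z,\mathcal A)$ for all $k\ge2$, then
$V-e\ge c_0\dist(z,\mathcal A)$.
\end{Lem}

\begin{proof}
We have $V-e=(\Phi_{\tau_*}-b)+\sum_{k\ge2}y_k^*\ell_k$. If $\tau_*=1$,
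then $0\notin I$ and the first term is $|\ell_1|$. If $\tau_*<1$, then
$\tau'<\tau_*<\tau''$, and the first term is a combination, with positive
coefficients, of the nonnegative numbers $\Phi_{\tau'}-b$ and
$\Phi_{\tau''}-b$. So it is $\gtrsim|\ell_0|+|\ell_1|$. For $k\ge2$ we have
$\ell_k\ge|\ell_k|-2\varepsilon_0\dist(z,\mathcal A)$. Hence
$$
V-e\ge c\sum_{k\in I}|\ell_k(z)|-C\varepsilon_0\dist(z,\mathcal A).
$$
The sum is $\asymp\dist(z,\mathcal A)$, with constants determined by the
forms $\ell_k(\cdot;0,0)$. It remains to take $\varepsilon_0$ small.
\end{proof}

{\bf The abstract class.} Let $(\Omega,\mm)$ be a measure space, and let
$\|\cdot\|_p$ be the norm of $L_p(\mm)$.

\begin{Supp}\label{A}
The space $\Omega$ is partitioned into sets $\Omega_t$, $t\in\Z_+$, with
$\mm(\Omega_t)\lesssim2^{\gamma_*t}$. For $t,m\in\Z_+$ we are given sets
$E_i\subset\Omega_t$ and measurable functions $\phi_i$, $i\in J_{t,m}$,
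such that
$$
|\phi_i|\le\chi_{E_i},\qquad\mm(E_i)\gtrsim2^{-m},\qquad
\sum_{i\in J_{t,m}}\chi_{E_i}\lesssim1.
$$
\end{Supp}

It follows that ${\rm card}\,J_{t,m}\lesssim2^{\gamma_*t+m}$. Fix an
admissible segment. Let $K$ be the set of sums $\sum_ix_i\phi_i$ such that,
for $\tau=\tau'$ and for $\tau=\tau''$, there is a function $F_\tau\ge0$
with
\begin{equation}\label{maj}
\|F_\tau\|_{p_\tau}\le1,\qquad
|x_i|\le2^{-\alpha_\tau t-s_\tau m}F_\tau\ \text{ a.e. on }E_i\quad
(i\in J_{t,m}).
\end{equation}
If $\tau''=1$ and $p_1=2$, we require in addition that
\begin{equation}\label{sq}
\sum_{t,m}\sum_{i\in J_{t,m}}2^{-2\mu_*t+(2s_*-1)m}x_i^2\le1 .
\end{equation}

We use the theorem of Pajor and Tomczak-Jaegermann in its dual form.

\begin{trma}[\cite{ptj}]\label{ptj}
Let $T$ be a linear operator from $l_2^N$ to a Banach space $X$, let
$B_2^N$ be the unit ball of $l_2^N$, and let $G$ be a standard Gaussian
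vector. Then $d_n(TB_2^N,X)\le Cn^{-1/2}(\E\|TG\|^2)^{1/2}$ for $n\ge1$,
where $C$ is an absolute constant.
\end{trma}

In particular, for $q\ge2$ and finitely many $A_i>0$,
\begin{equation}\label{ell}
d_n\Bigl(\Bigl\{\sum x_i\phi_i:\ \sum x_i^2/A_i^2\le1\Bigr\},L_q\Bigr)
\lesssim n^{-1/2}\Bigl\|\Bigl(\sum A_i^2\phi_i^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}

\begin{Trm}\label{up}
Under {\rm(C)} and Assumption \ref{A}, the set $K$ is bounded in
$L_q(\mm)$, and
$d_n(K,L_q(\mm))\lesssim n^{-\theta_*}(\log n)^{j_1\kappa+j_2\theta_*}$.
\end{Trm}

\begin{proof}
It suffices to approximate $K$ with error $O(2^V)$ by a subspace of
dimension $O(2^LL^{j_2})$, and then to choose $L$ from
$C2^LL^{j_2}=n$.

{\bf Truncation.} Take $\tau\in[\tau',\tau'']$ satisfying (C). By
H\"older's inequality, (\ref{maj}) holds for this $\tau$, with a weighted
geometric mean of $F_{\tau'}$ and $F_{\tau''}$. So the function
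$\sum_{i\in J_{t,m}}|x_i|\chi_{E_i}$ is supported in $\Omega_t$, has norm
$\lesssim2^{-\alpha_\tau t-s_\tau m}$ in $L_{p_\tau}$, and has norm
$\lesssim2^{-\alpha_\tau t-s_\tau m+m/p_\tau}$ in $L_\infty$. By
H\"older's inequality and (C), its norm in $L_q$ is $\lesssim2^{-c(t+m)}$.
Thus the series converge absolutely and $K$ is bounded. For large $C_0$ the
terms with $t+m>C_0L$ contribute $O(2^V)$. We discard them; below, all
sums are over $t+m\le C_0L$.

{\bf The exceptional case.} Let $q>2$ and $\zeta_3\in H$. By Lemma
\ref{lp}(iii), condition (\ref{sq}) is in force and reads
$\sum2^{-2\mu_*t}x_i^2\le1$. Apply (\ref{ell}) with $A_i=2^{\mu_*t}$ and
$n\asymp2^LL$. The error is
$$
\lesssim n^{-1/2}L^{1/2}\Bigl(\sum_t2^{(q\mu_*+\gamma_*)t}\Bigr)^{1/q}
\lesssim2^{-L/2}L^{j_1/q}=2^V .
$$
From now on we exclude this case.

{\bf Blocks reproduced exactly.} Let $\varrho(t,m)$ be the distance from
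$(t,m)$ to the projection of $\mathcal A$ on the $(t,m)$-plane. Let
$\varrho(t)\le\varrho(t,m)$ be the distance from $t$ to its projection on
the $t$-axis. If $j_1=0$, the latter projection is a point. If $j_2=0$, the
former one contains no line parallel to the $m$-axis, so
$\varrho(t,m)\gtrsim|m-m_t|$ for some $m_t\in\R$. Hence for each fixed
$\varepsilon>0$
\begin{equation}\label{sums}
\sum_t2^{-\varepsilon\varrho(t)}\lesssim2^a,\qquad
\sum_m2^{-\varepsilon\varrho(t,m)}\lesssim
L^{j_2}2^{-\varepsilon\varrho(t)/2}.
\end{equation}
Put $\varepsilon=\min\{\varepsilon_0,c_0/2\}$. We include in the subspace
all $\phi_i$, $i\in J_{t,m}$, with
$\gamma_*t+a+m-L<-\varepsilon\varrho(t,m)$. By (\ref{sums}) their number is
$\lesssim2^LL^{j_2}$. Only the other indices are considered below.

{\bf Classification of the coefficients.} Fix an element of $K$ and put
$$
G=F_{\tau'}^{p_{\tau'}}+F_{\tau''}^{p_{\tau''}}+
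\sum_t2^{-\gamma_*t-a-\varepsilon\varrho(t)}\chi_{\Omega_t},
$$
omitting any term with an infinite exponent. Then $\int G\,d\mm\lesssim1$
by (\ref{sums}). For $i\in J_{t,m}$ define $u_i$ by
$$
2^{-u_i}=\min\{2^m,\ \operatorname*{ess\,inf}_{E_i}G\}.
$$
Then $-m\le u_i\le\gamma_*t+a+\varepsilon\varrho(t)$. Since
$\operatorname{ess\,inf}_{E_i}G\lesssim1/\mm(E_i)\lesssim2^m$, we obtain
from (\ref{maj})
$$
|x_i|\lesssim2^{b_i},\qquad\text{where }\
b_i=\min\{\Phi_{\tau'},\Phi_{\tau''}\}(t,m,u_i).
$$
Let $e_i$ be the largest number for which $z_i=(t,m,u_i,b_i,e_i)$ satisfies
$\ell_2\ge0$ and, if $q>2$, $\ell_3\ge0$. We say that $i$ has type 2 if
$\ell_2(z_i)=0$, and type 3 otherwise; in the latter case
$\ell_3(z_i)=0$. As $\varrho(t,m)\le\dist(z_i,\mathcal A)$, Lemma
\ref{sharp} applies and gives
\begin{equation}\label{gap}
V-e_i\ge c_0\dist(z_i,\mathcal A)\ge c_0\varrho(t,m).
\end{equation}

For $x\in\Omega_t$ put $U=-\log_2G(x)$. For almost every $x$ we have
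$u_i\ge U$ whenever $x\in E_i$. We claim that, for $k=2,3$ and each fixed
$c>0$,
\begin{equation}\label{point}
\sum_{i\text{ of type }k}\chi_{E_i}(x)\,2^{-c(u_i-U)-c(V-e_i)}\lesssim1 .
\end{equation}
Indeed, the equation $\ell_k=0$ expresses $b$ through $t,m,u,e$. Replace
$u_i,e_i$ by $U,V$ and recompute $b$ from this equation. The point $z_i$
moves by $O(u_i-U+V-e_i)$ and becomes $\bar z+m\zeta_k$, where $\bar z$
does not depend on $i$. Since $\zeta_k\notin H$, there is $\bar m\in\R$,
independent of $i$, such that
$$
|m-\bar m|\lesssim\dist(\bar z+m\zeta_k,\mathcal A)\lesssim
(u_i-U)+(V-e_i);
$$
the last step uses (\ref{gap}). Each $m$ occurs a bounded number of times
in the sum, so (\ref{point}) follows.

{\bf Indices of type 2.} Here, for $x\in E_i$,
$$
|x_i|\lesssim2^{e_i-u_i/q}=2^VG(x)^{1/q}\,2^{-(u_i-U)/q-(V-e_i)} .
$$
By (\ref{point}), the sum of all terms of type 2 is pointwise
$\lesssim2^VG^{1/q}$. So its norm in $L_q$ is $\lesssim2^V$, and we
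approximate it by zero.

{\bf Indices of type 3} (only for $q>2$). For all indices put
$A_i=2^{-(\gamma_*t+a)/q-\varepsilon\varrho(t,m)}$. These numbers do not
depend on the element of $K$. For $i$ of type 3, the equation
$\ell_3(z_i)=0$ and (\ref{gap}) give
$$
x_i^2/A_i^2\lesssim2^{2e_i+L-u_i-m+2\varepsilon\varrho(t,m)}\lesssim
2^{2V+L}\,\mm(E_i)\,2^{-u_i-(V-e_i)} .
$$
Summing and using (\ref{point}), we get
$$
\sum_{i\text{ of type }3}x_i^2/A_i^2\lesssim2^{2V+L}\int G\,d\mm
\lesssim2^{2V+L}.
$$
On the other hand, by (\ref{sums}),
$$
\Bigl\|\Bigl(\sum A_i^2\phi_i^2\Bigr)^{1/2}\Bigr\|_q^q\lesssim
\sum_t2^{-a}\bigl(L^{j_2}2^{-\varepsilon\varrho(t)}\bigr)^{q/2}\lesssim
L^{j_2q/2}.
$$
By (\ref{ell}), one subspace of dimension $n\asymp2^LL^{j_2}$ approximates
all sums of type 3 with error
$\lesssim n^{-1/2}L^{j_2/2}2^{V+L/2}\asymp2^V$.
\end{proof}

\section{Lower estimates for widths of abstract classes}

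Let $K$ now be a convex centrally symmetric set of measurable functions on
$(\Omega,\mm)$, with Minkowski functional $\|\cdot\|_K$. We write
$q'=q/(q-1)$ and $\langle f_1,f_2\rangle=\int f_1f_2\,d\mm$.

\begin{Supp}\label{B}
For integers $t\ge t_0$ there are disjoint sets $\Omega_t$ with
$\mm(\Omega_t)\lesssim2^{\gamma_*t}$. For each such $t$ and each
$m\in d\Z_+$ there are functions $\psi_i$, $i\in J'_{t,m}$, with pairwise
disjoint supports in $\Omega_t$, such that
$$
{\rm card}\,J'_{t,m}\asymp2^{\gamma_*t+m},\qquad
\|\psi_i\|_p\asymp2^{-m/p}\quad(p=2,q,q').
$$
All the $\psi_i$ are mutually orthogonal. For every finite family with
pairwise disjoint supports, $i\in J'_{t_i,m_i}$,
\begin{equation}\label{normK}
\Bigl\|\sum x_i\psi_i\Bigr\|_K\lesssim\max_{k=0,1}
\bigl\|\bigl(x_i2^{-\Phi_k(t_i,m_i,-m_i)}\bigr)_i\bigr\|_{l_{p_k}} .
\end{equation}
\end{Supp}

For real $t,m\ge0$ we define $\Omega_t$ and $J'_{t,m}$ by rounding $t$ and
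$m$ up to the nearest allowed values. This affects only the constants in
these estimates.

\begin{trma}[{\cite[Theorem 3]{mr}}]\label{mr}
Let $1<q\le2$, and let $\xi$ be a random vector in $\R^N$ with independent
coordinates, $\E\xi_i=0$, $1\le\E|\xi_i|^q<\infty$. Then
$\E\dist_{l_q^N}(\xi,X)^q\ge c(q)N$ for every subspace $X$ with
$\dim X\le N/2$.
\end{trma}

\begin{Trm}\label{low}
Let Assumption \ref{B} hold. If {\rm(C)} fails, then $K$ is not a
relatively compact subset of $L_q(\mm)$. If {\rm(C)} holds, then
$$
d_n(K,L_q(\mm))\gtrsim n^{-\theta_*}(\log n)^{j_1\kappa+j_2\theta_*}.
$$
\end{Trm}

\begin{proof}
Suppose that (C) fails. By (\ref{cone}) and the minimax theorem, there is a
point with $t,m\ge0$, $t+m=1$, $-m\le u\le\gamma_*t$, at which
$\Phi_k+u/q\ge0$ for $k=0,1$. For $R>0$ let $\Sigma_R$ be a sum of
$\asymp2^{R(u+m)}$ functions from the family $J'_{Rt,Rm}$. Put
$f_R=2^{-Ru/q}\Sigma_R$ and $f_R^*=2^{-Ru/q'}\Sigma_R$. Then
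$\|f_R\|_K\lesssim1$, $\|f^*_R\|_{q'}\asymp1$ and
$\langle f_R,f_R^*\rangle\asymp1$. Also $\langle f_{R'},f_R^*\rangle=0$ if
$|R-R'|$ is large. So a multiple of $K$ contains an infinite separated
sequence.

Now let (C) hold; we use the notation (\ref{V}). If $c$ is small and $L$ is
large, every point $Lz^0+az^1+\zeta$ with $\zeta\in H$, $|\zeta|\le cL$,
satisfies all the inequalities $\ell_k\ge0$ and has $e=V$. By the
definition of $j_1$ and $j_2$, we can select among them points
$$
z_{j,l},\qquad1\le j\le N_1\asymp L^{j_1}=2^a,\qquad
1\le l\le N_2\asymp L^{j_2},
$$
with the following properties. The $t$-coordinate depends only on $j$, and
its values for different $j$ differ by more than $t_0+1$. For fixed $j$ the
$m$-coordinates differ by at least $d$. If $j_2=0$, we take $N_2=1$.

Let $i$ run over the union of the corresponding families $J'_{t,m}$, and
let $t_i,m_i,u_i,b_i$ be the coordinates of the point to which $i$ belongs.
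Functions with the same $l$ have disjoint supports.

Put $\pi_i=2^{u_i-\gamma_*t_i-a}$; this is at most 1 because $\ell_5\ge0$.
Take independent symmetric random variables with values $0,\pm1$, the
$i$th one being nonzero with probability $\pi_i$. Independently, choose $l$
uniformly from $\{1,\dots,N_2\}$, and replace by zero all variables that
belong to other values of $l$. Denote the resulting variables by
$\epsilon_i$. They are uncorrelated, and $\E\epsilon_i^2=\pi_i/N_2$. Set
$$
\xi=\sum\epsilon_i2^{b_i}\psi_i,\qquad
\eta=\sum\epsilon_i2^{-b_i-u_i}\psi_i,\qquad
Z=\sum|\epsilon_i|2^{-u_i-m_i}.
$$
Given $l$, the variable $Z$ has mean $\asymp N_12^{-a}\asymp1$. Its
conditional variance does not exceed this mean, since $u_i+m_i\ge0$. Hence
$\E Z\asymp1$ and $\E Z^2\lesssim1$.

The inequalities $\ell_0,\ell_1\ge0$ say that
$b_i-\Phi_k(t_i,m_i,-m_i)\le-(u_i+m_i)/p_k$. So $\|\xi\|_K\lesssim1+Z$ by
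(\ref{normK}). Let $\rho>d_n(K,L_q)$. Then there is a random vector
$\xi^\circ$ with values in a fixed subspace of dimension at most $n$ such
that
\begin{equation}\label{err}
\E\|\xi-\xi^\circ\|_q^2\lesssim\rho^2 .
\end{equation}
It suffices to show that $\rho\gtrsim2^V$ whenever $n\le c_1N_22^L$, for a
small constant $c_1$.

{\bf Case $q\le2$.} By Lemma \ref{lp}(i), $N_2=1$ and
$\gamma_*t_i+a+m_i=L$. The selected functions have disjoint supports, and
their number is $N\asymp2^L$. Their span is isometric to $l_q^N$ and is the
range of a projection of norm one. The coordinates of $\xi$ in $l_q^N$ are
independent and symmetric. Since $\ell_2\ge0$, their $q$th moments are
$$
\asymp\pi_i2^{qb_i-m_i}=2^{qb_i+u_i-L}\ge2^{qV-L}.
$$
Theorem \ref{mr} and (\ref{err}) give $\rho\gtrsim2^V$ for $n\le N/2$.

{\bf Case $q>2$.} First, $\langle\xi,\eta\rangle\asymp Z$. Next,
$\ell_2\ge0$ gives
$$
\|\eta\|_{q'}^{q'}\asymp\sum|\epsilon_i|2^{-u_i-m_i}2^{-q'(b_i+u_i/q)}
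\le2^{-q'V}Z,
$$
so that $\E\|\eta\|_{q'}^2\lesssim2^{-2V}$.

For any $f\in L_q$, use in turn $\ell_3\ge0$, Bessel's inequality on each
$\Omega_t$, and H\"older's inequality. With $t$ running over the $N_1$
selected values, we obtain
\begin{equation}\label{weak}
\begin{aligned}
\E\langle f,\eta\rangle^2&\asymp N_2^{-1}\sum_i
2^{-2b_i-u_i-m_i-\gamma_*t_i-a}\langle f,\psi_i\rangle^2/\|\psi_i\|_2^2\\
&\le N_2^{-1}2^{-2V-L}\sum_t2^{-(\gamma_*t+a)(1-2/q)}
\|f\chi_{\Omega_t}\|_2^2\\
&\lesssim N_2^{-1}2^{-2V-L}\,2^{-a(1-2/q)}\sum_t\|f\chi_{\Omega_t}\|_q^2
\lesssim N_2^{-1}2^{-2V-L}\|f\|_q^2 .
\end{aligned}
\end{equation}
Let $\eta'$ be a copy of $\eta$ independent of $\xi$ and $\xi^\circ$. By
orthogonality and $\ell_4\ge0$,
\begin{equation}\label{hs}
\E\langle\xi,\eta'\rangle^2\asymp N_2^{-2}\sum_i\pi_i^22^{-2u_i-2m_i}
\lesssim N_2^{-2}\cdot N_1N_2\cdot2^{-a-L}\lesssim N_2^{-1}2^{-L}.
\end{equation}

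The probability space is finite. The matrix with entries
$$
\sqrt{\mathsf P(\omega)\mathsf P(\omega')}\,
\langle\xi^\circ(\omega),\eta(\omega')\rangle
$$
has rank at most $n$. So its trace is at most $\sqrt n$ times its
Hilbert--Schmidt norm; that is,
$\E\langle\xi^\circ,\eta\rangle\le
\sqrt n\,(\E\langle\xi^\circ,\eta'\rangle^2)^{1/2}$. Together with
(\ref{err})--(\ref{hs}) this yields
\begin{align*}
1\lesssim\E\langle\xi,\eta\rangle&\le\E\langle\xi-\xi^\circ,\eta\rangle+
\sqrt n\,(\E\langle\xi,\eta'\rangle^2)^{1/2}+
\sqrt n\,(\E\langle\xi-\xi^\circ,\eta'\rangle^2)^{1/2}\\
&\lesssim\rho2^{-V}+c_1^{1/2}(1+\rho2^{-V}).
\end{align*}
For small $c_1$ we conclude that $\rho\gtrsim2^V$.
\end{proof}

\section{Upper estimates for widths of weighted Sobolev classes}

In this section (C) is assumed. We write $\rho(Q)$ for the side length of a
cube $Q$, $|Q|$ for its volume, and $CQ$ for its concentric dilate. The
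values of the weights at the centre of $Q$ are $g_Q,w_Q,v_Q$. Two closed
cubes are called neighbours if they intersect.

{\bf Partition of the domain.} Consider the first two examples. After a
dilation we may assume that ${\rm diam}\,\Omega<1$. Let $\mathcal W$ be a
dyadic Whitney decomposition of $\Omega$ \cite[Ch.~VI]{stein}. Neighbours
in $\mathcal W$ have comparable sizes. The cubes $Q^*=\frac{11}{10}Q$ have
bounded overlap, and $\dist(x,\partial\Omega)\asymp\rho(Q)$ on $Q^*$. Trees
of Whitney cubes, and their partition according to the distance from
$\Gamma$, were used in \cite{v4,v5}. We give a short construction of what
we need.

\begin{Lem}\label{tree}
The family $\mathcal W$ can be made into a tree with a root $Q_0$, in which
the parent $Q^+$ of each $Q\ne Q_0$ is a neighbour of $Q$, so that
$\rho(Q)\lesssim2^{-cj}\rho(R)$ whenever $R$ is the $j$th ancestor of $Q$.
Consequently $Q\subset CR$, and $Q$ has a bounded number of ancestors of
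each size.
\end{Lem}

\begin{proof}
Let $x_*\in Q_0$. Let $W(Q)$ be the minimum of $\sum\rho(R)^{-1}$ over all
chains of neighbours leading from $Q$ to $Q_0$, with both ends included. A
Whitney cube $R$ that meets the John curve from the centre of $Q$ satisfies
$\rho(R)\gtrsim\rho(Q)$ and $\dist(R,Q)\lesssim\rho(R)$. So there is a
bounded number of such cubes of each size, and
$\rho(Q)^{-1}\le W(Q)\le C\rho(Q)^{-1}$. Let $Q^+$ be the second cube of a
minimizing chain. Then
$W(Q^+)=W(Q)-\rho(Q)^{-1}\le(1-1/C)W(Q)$. Iterating this inequality proves
the lemma.
\end{proof}

Put $\delta(Q)=\dist(Q,\Gamma)$. Call $Q\in\mathcal W$ principal if $Q=Q_0$
or $\delta(Q)\le C_1\rho(Q)$. Here $C_1$ is so large that, for a
nonprincipal $R$, we have $\delta\asymp\delta(R)$ on all descendants of
$R$. For a principal $Q$, let $\Omega_Q$ be the union of $Q$ and of those
nonprincipal cubes whose nearest principal ancestor is $Q$. Each of the
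latter is a nonprincipal child of $Q$ or descends from one. Therefore
$$
Q\subset\Omega_Q\subset CQ,\qquad\delta\asymp\rho(Q)\ \text{ on }\Omega_Q .
$$

We say that $R$ has level $j$ if $\rho(R)=2^{-j}$. Fix $C$ and consider the
cubes $R\in\mathcal W$ of level $j$ with $\delta(R)\le C\rho(R)$. The balls
of radius $2^{-j}$ about points of $\Gamma$ nearest to these cubes have
bounded overlap. Comparing their $\mu_\Gamma$-measures, we see that for
$0\le i\le j+C$
\begin{equation}\label{count}
\text{a ball of radius }C2^{-i}\text{ contains }
\lesssim h(2^{-i})/h(2^{-j})\text{ such cubes.}
\end{equation}
We assign a cube of level $j$ to the layer $t=j$ in the first example, and
to the layer $t=[\log_2j]$ in the second one.

In the third example, layer $0$ consists of the $2^d$ unit cubes forming
$[-1,1]^d$. Layer $t\ge1$ consists of the cubes of side $2^{t-1}$ forming
$[-2^t,2^t]^d\setminus(-2^{t-1},2^{t-1})^d$. All these cubes are called
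Whitney cubes and are principal, and $\Omega_Q=Q$.

In all three examples, layer $t$ contains $\lesssim2^{\gamma_*t}$ principal
cubes. For a cube of this layer with $\delta\asymp\rho(Q)$ on it,
\begin{equation}\label{wts}
v_Q|Q|^{1/q}\asymp2^{-\alpha_*t}w_Q|Q|^{1/p_0}\asymp
2^{\mu_*t}g_Q^{-1}|Q|^{1/p_1-s_*}.
\end{equation}
Let $\Omega_t$ be the union of the sets $\Omega_Q$ over the principal cubes
of layer $t$, and let $d\mm=dx/|Q|$ on $\Omega_Q$. Multiplication by
$v_Q|Q|^{1/q}$ on each $\Omega_Q$ is an isomorphism of $L_{q,v}(\Omega)$
onto $L_q(\mm)$.

For a dyadic cube $R$ contained in a Whitney cube, let $P_Rf$ be the
orthogonal projection of $f$ in $L_2(R)$ onto polynomials. We use
polynomials of degree $<r$ if $R$ is itself a Whitney cube, and of degree
$\le r$ otherwise. Put $f^0=\sum_Q\chi_{\Omega_Q}P_Qf$, where the sum is
over principal cubes. We estimate the widths of $\{f-f^0\}$ and $\{f^0\}$
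separately. This suffices because widths are subadditive.

{\bf The part $f-f^0$.} Fix a principal cube $Q$ of layer $t$. The Whitney
cubes in $\Omega_Q$ and their dyadic subcubes form a tree with root $Q$;
the parent $R^+$ of a proper subcube is its dyadic parent. Let $S_R$ be the
union of $R$ and its descendants in this tree, so that
$R\subset S_R\subset CR$. Put $D_R=P_Rf-P_{R^+}f$. By telescoping and
Lebesgue's differentiation theorem,
$$
f-P_Qf=\sum_{R\ne Q}\chi_{S_R}D_R\qquad\text{a.e. on }\Omega_Q .
$$
Assign to $R$ the index $m=(\log_2(|Q|/|R|))_+$. Expand
$v_Q|Q|^{1/q}D_R$ in the monomials of degree $\le r$ centred at the centre
of $R$ and normalized in $L_\infty(CR)$. These monomials, multiplied by
$\chi_{S_R}$, are the functions $\phi_i$, with $E_i=S_R$. They satisfy
Assumption \ref{A}, and the coefficients obey
$|x_i|\lesssim v_Q|Q|^{1/q}\|D_R\|_{L_\infty(R)}$.

Let $U_R=R^*\cup(R^+)^*$ if $R$ is a Whitney cube, and $U_R=R^+$ otherwise.
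All the projections reproduce polynomials of degree $<r$. So the Poincar\'e
inequality gives
\begin{equation}\label{poin}
\|D_R\|_{L_\infty(R)}\lesssim\min\Bigl\{|R|^{-1}\int_{U_R}|f|\,dx,\
|R|^{s_*-1}\int_{U_R}|\nabla^rf|\,dx\Bigr\}.
\end{equation}
Let $\Omega_Q^*$ be the union of $R^*$ over the Whitney cubes
$R\subset\Omega_Q$. These sets have bounded overlap. With $\mathcal M$ the
Hardy--Littlewood maximal operator, put on $\Omega_Q$
$$
F_0=w_Q|Q|^{1/p_0}\mathcal M(f\chi_{\Omega_Q^*}),\qquad
F_1=g_Q^{-1}|Q|^{1/p_1}\mathcal M(|\nabla^rf|\chi_{\Omega_Q^*}).
$$
For $f\in M$ the maximal theorem gives $\|F_k\|_{p_k}\lesssim1$. By
(\ref{wts}) and (\ref{poin}), condition (\ref{maj}) holds for $\tau=0,1$,
up to a constant factor.

Let $p_1=2$. By (\ref{wts}), condition (\ref{sq}) follows, up to a constant
factor, from
$$
\sum_{R\ne Q}\rho(R)^{-2r}\|D_R\|^2_{L_2(R)}\lesssim
\|\nabla^rf\|^2_{L_2(\Omega_Q^*)} .
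$$
The terms coming from Whitney cubes and their dyadic children are estimated
by (\ref{poin}) and bounded overlap. For the remaining terms, rescale a
Whitney cube to $[0,1]^d$. Subtract a polynomial of degree $<r$, and extend
the result to a function $\tilde f\in W_2^r(\R^d)$ with norm
$\lesssim\|\nabla^rf\|_{L_2([0,1]^d)}$. For $l\ge2$, split the Fourier
transform $\mathfrak F\tilde f$ at $|y|=2^l$, and apply the Poincar\'e
inequality of order $r+1$ to the low-frequency part. This gives
$$
\sum_{\rho(R)=2^{-l}}\|D_R\|^2_{L_2(R)}\lesssim
\int\min\{1,2^{-l}|y|\}^{2r+2}|\mathfrak F\tilde f(y)|^2\,dy .
$$
Multiplying by $2^{2rl}$ and summing over $l$, we obtain a quantity
$\lesssim\|\nabla^r\tilde f\|^2_{L_2}$, as required.

Thus Theorem \ref{up} gives the upper estimate in (\ref{main}) for
$\{f-f^0:f\in M\}$, with no assumption other than (C).

{\bf The part $f^0$: the class $\widehat M$ and case (a).} For a family
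$\mathbf P=(P_Q)$ of polynomials of degree $<r$, put
$|P_Q|=v_Q|Q|^{1/q}\|P_Q\|_{L_\infty(Q)}$ and
$$
\|\mathbf P\|_Y=\|(|P_Q|)_Q\|_{l_q},\qquad
\|\mathbf P\|_{(\tau)}=
\bigl\|(2^{\alpha_\tau t(Q)}|P_Q|)_Q\bigr\|_{l_{p_\tau}},
$$
where $t(Q)$ is the layer of $Q$. Apply Theorem \ref{up} to the
coefficients of these polynomials, with the counting measure and with $m=0$
only. We find that, for an admissible segment,
\begin{equation}\label{seq}
\{\mathbf P:\ \|\mathbf P\|_{(\tau')}\le1,\ \|\mathbf P\|_{(\tau'')}\le1\}
\ \text{ satisfies the upper estimate (\ref{main}) in }Y.
\end{equation}

Let $\mathbf Pf=(P_Qf)$, with $Q$ running over the principal cubes. Then
$\|f^0\|_{L_{q,v}}\asymp\|\mathbf Pf\|_Y$. By (\ref{wts}),
$\|\mathbf Pf\|_{(0)}\lesssim1$ for $f\in M$, and
$\|\mathbf Pf\|_{(1)}\lesssim1$ for $f\in\widehat M$. Under (D) we have
$\|\cdot\|_{(1)}\lesssim\|\cdot\|_{(0)}$, by the inclusion
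$l_{p_0}\subset l_{p_1}$ or by H\"older's inequality. So (\ref{seq}) proves
the upper estimates for $\widehat M$, and for $M$ under (D), in all three
examples.

{\bf Cases (b) and (c) of Theorems \ref{t1} and \ref{t2}.} For
$\xi\in\Gamma$ and $j\ge j_0$, with $j_0$ large, follow the John curve from
a point within $2^{-j-1}$ of $\xi$ until $\delta$ equals
$\frac32\,2^{-j}$. The length covered lies between $2^{-j}$ and
$\frac3{2a_0}2^{-j}$. We reach a point $x_j(\xi)$ with
\begin{equation}\label{cork}
|x_j(\xi)-\xi|\lesssim2^{-j},\qquad\delta(x_j(\xi))=\tfrac32\,2^{-j},\qquad
B_{a_02^{-j}}(x_j(\xi))\subset\Omega .
\end{equation}
Let $\xi$ run over a maximal $C2^{-j}$-separated subset of $\Gamma$, with
$C$ large. We obtain
\begin{equation}\label{cubes}
\asymp1/h(2^{-j})\ \text{ disjoint cubes of side }c2^{-j}\text{ in }
\{x\in\Omega:\ 2^{-j}<\delta<2^{1-j}\}.
\end{equation}

Put $\omega=\lambda-(d-\theta)/q$ and $\omega_0=\sigma-(d-\theta)/p_0$,
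where $\theta=0$ in the second example; there $\omega_0=\omega$. In the
first example, (\ref{count}) and (\ref{cubes}) show that
$\delta^l\in L_{q,v}$ exactly when $l>\omega$. Likewise,
$\delta^l\in L_{p_0,w}$ exactly when $l>\omega_0$ (when $l\ge\omega_0$, if
$p_0=\infty$).

Let $k$ be the number of integers $l\in[0,r-1]$ with $l\le\omega$. In case
(b), $k=0$. In case (c), if $k\ge1$, then
\begin{equation}\label{jet}
k-1<\omega_0,\quad\text{or else we are in the first example, }
k-1=\omega_0,\ p_0<\infty .
\end{equation}

Let $\mathcal E$ be the set of ordered pairs $e=(R,R')$ of neighbouring
Whitney cubes with $\delta(R)\le C_2\rho(R)$, where $C_2$ is large. Put
$D_e=P_Rf-P_{R'}f$. Add one more element $e_0$, with $R=Q_0$ and
$D_{e_0}=P_{Q_0}f$. The level of $e$ and the norms of a family
$\mathbf D=(D_e)$ are defined through the cube $R$. The estimate
(\ref{poin}) holds for any two neighbours. Hence
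$$
\|\mathbf D\|_{(0)}+\|\mathbf D\|_{(1)}\lesssim1\qquad(f\in M);
$$
for the term $e_0$ we use only $\|wf\|_{L_{p_0}}\le1$. By (\ref{count}),
statement (\ref{seq}) applies to these families as well. We shall recover
$\mathbf Pf$ from $\mathbf D$ by a linear operator.

Let $Q$ be a principal cube of level $j$. Let
$\Gamma_Q=\Gamma\cap B_{2^{-j}}(\xi_Q)$, where $\xi_Q$ is a point of
$\Gamma$ nearest to $Q$. Write $\operatorname{av}$ for the mean over
$\xi\in\Gamma_Q$ with respect to $\mu_\Gamma$. Let $T_\xi$ be the Taylor
projection at $\xi$ onto polynomials of degree $<k$; for $k=0$ it is zero.

By Lemma \ref{tree}, the edges $(R,R^+)$ of the path from $Q$ to the root
belong to $\mathcal E$. Together with $e_0$ they form a set
$\mathcal E_Q$, and $P_Qf=\sum_{e\in\mathcal E_Q}D_e$.

If $k\ge1$, then $\Omega$ is uniform. Given $\xi\in\Gamma_Q$, join
consecutively the centre of $Q$ and the points $x_i(\xi)$,
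$i\ge\max\{j,j_0\}$, by curves from the definition of uniformity. The curve
ending at $x_i(\xi)$ meets a bounded number of Whitney cubes. All of them
have side $\asymp2^{-i}$ and lie within $C2^{-i}$ of $\xi$. This gives an
infinite chain of neighbours $Q=R_0,R_1,\dots$, with a bounded number of
terms of each level and with $\xi\in CR_l$. Its edges
$e_l(\xi)=(R_l,R_{l+1})$ belong to $\mathcal E$. To make the chain depend
measurably on $\xi$, we replace $\xi$ in $x_i(\xi)$ by a nearest point of a
fixed finite $2^{-i}$-net of $\Gamma$, and fix one curve for each pair of
end points. Define
$$
(A\mathbf D)_Q=\operatorname{av}\sum_{e\in\mathcal E_Q}(1-T_\xi)D_e,\qquad
(B\mathbf D)_Q=\sum_{i}\operatorname{av}
\sum_{l:\ e_l(\xi)\text{ has level }i}T_\xi D_{e_l(\xi)} .
$$
Here $A=0$ if $k=r$, and $B=0$ if $k=0$.

We claim that $\mathbf Pf=A\mathbf D+B\mathbf D$. The first term equals
$\operatorname{av}(1-T_\xi)P_Qf$. Stop the chain at the cube $R(\xi)$ where
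it reaches $x_i(\xi)$. The second sum then telescopes to
$\operatorname{av}T_\xi P_Qf-\operatorname{av}T_\xi P_{R(\xi)}f$. A given
cube occurs as $R(\xi)$ on a set of measure $\lesssim h(2^{-i})$. So, by
(\ref{count}) and H\"older's inequality,
\begin{align*}
\operatorname{av}\|T_\xi P_{R(\xi)}f\|_{L_\infty(Q)}&\le
C_Q2^{(k-1)i}h(2^{-i})\sum_R\|P_Rf\|_{L_\infty(R)}\\
&\le C'_Q\,2^{(k-1-\omega_0)i}\,i^{C'}\,
\|wf\|_{L_{p_0}(\{\delta\le C2^{-i}\})},
\end{align*}
where $C'=0$ in the first example. By (\ref{jet}) this tends to zero as
$i\to\infty$. The series defining $B\mathbf D$ converges absolutely by the
estimates that follow, and the claim is proved.

Let $A_{ji}$ and $B_{ji}$ be the parts of the operators that act from level
$i$ to level $j$. They vanish unless $i\le j+C$ and $i\ge j-C$,
respectively. For the moment, measure each polynomial by its uniform norm
on its own cube, without weights. By Markov's inequality, an edge of level
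$i$ contributes to a cube of level $j$ with a factor
$\lesssim2^{-k(j-i)}$ in $A$, and $\lesssim2^{(k-1)(i-j)}$ in $B$ before
averaging. For both operators the row sums are $\lesssim$ these factors.
The column sums are $\lesssim$ these factors times $h(2^{-i})/h(2^{-j})$.
For $A$ this follows from (\ref{count}). For $B$ it holds because an edge
of level $i$ is used by a bounded number of cubes $Q$ of level $j$, and
only for $\xi$ in a ball of radius $C2^{-i}$. By Schur's test, for
$1\le p\le\infty$,
\begin{equation}\label{schur}
\begin{aligned}
\|A_{ji}\|_{l_p\to l_p}&\lesssim2^{-k(j-i)}
\bigl(h(2^{-i})/h(2^{-j})\bigr)^{1/p},\\
\|B_{ji}\|_{l_p\to l_p}&\lesssim2^{(k-1)(i-j)}
\bigl(h(2^{-i})/h(2^{-j})\bigr)^{1/p}.
\end{aligned}
\end{equation}

In the norm of $Y$ these bounds become $2^{(\omega-k)(j-i)}$ and
$2^{(k-1-\omega)(i-j)}$. In the second example they are multiplied by a
fixed power of $1+|i-j|$. Since $\omega<k$ when $k<r$, the operator $A$ is
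bounded in $Y$. So is $B$, unless $k\ge1$ and $\omega=k-1$. Apart from that
case, the upper estimate follows from (\ref{seq}) applied to $\mathbf D$.

The case $k\ge1$, $\omega=k-1$ occurs only in the first example. The term
$A\mathbf D$ is treated as before. By (\ref{schur}), the norm of $B_{ji}$
with respect to $\|\cdot\|_{(\tau)}$ is
$$
\lesssim2^{-(\alpha_\tau-\theta(1/q-1/p_\tau))(i-j)} .
$$
Also $\|\mathbf D\|_{(\tau)}\lesssim1$ for all $\tau$, by H\"older's
inequality. Hence $\|B\mathbf D\|_{(\tau)}\lesssim1$ for every $\tau$
satisfying (C). If $\theta>0$, then by Lemma \ref{lp}(i) some admissible
segment consists of such points, and we apply (\ref{seq}) to $B\mathbf D$.
If $\theta=0$, then $|(B\mathbf D)_Q|\lesssim2^{-\alpha_\tau t(Q)}$ with
$\alpha_\tau>0$, and each layer has a bounded number of cubes. So the
widths of this part decay exponentially.

{\bf Upper estimate for $M$ in Theorem \ref{t3}.} Assume (P). Each layer
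has a bounded number of cubes, so it suffices to show that
$|P_Qf|\lesssim2^{-ct(Q)}$ on $M$. By (C), either $\alpha_*>0$ or
$\mu_*<0$. In the first case we use $\|\mathbf Pf\|_{(0)}\lesssim1$.

Let $\mu_*<0$. Take a cube $Q_1$ of layer 1, and let $Q_t$ be its image
under $x\mapsto2^{t-1}x$. The cubes $Q_t$ and $Q_{t+1}$ are neighbours. Fix
a monomial of degree $l<r$, let $c_t$ be its coefficient in $P_{Q_t}f$, and
put $\omega_l=l+\lambda+d/q$. We have to prove that
$2^{\omega_lt}|c_t|\lesssim2^{-ct}$. By (\ref{wts}) and (\ref{poin}),
$$
|c_{t+1}-c_t|\lesssim2^{(\mu_*-\omega_l)t},\qquad
|c_t|\lesssim2^{-(l+\sigma+d/p_0)t}\|wf\|_{L_{p_0}(Q_t)} .
$$
If $\omega_l<0$, we sum the differences from $1$ to $t$. If
$\omega_l\ge0$, then $\delta^l\notin L_{q,v}$, so
$\delta^l\notin L_{p_0,w}$ by (P). This means that $l+\sigma+d/p_0\ge0$,
with strict inequality if $p_0=\infty$. Hence $c_t\to0$, and we sum the
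differences from $t$ to infinity. In both cases the required bound follows.

\section{Lower estimates for widths of weighted Sobolev classes}

{\bf Lower estimates in Theorems \ref{t1}--\ref{t3}.} Since
$\widehat M\subset M$, it is enough to treat $\widehat M$. In the first
example let $\Omega_t$ be the union of the cubes (\ref{cubes}) with $j=t$.
In the second one take the cubes with $2^t\le j<2^{t+1}$. In the third one
let $\Omega_t=(2^t,2^{t+1})^d$. For large $t$ the set $\Omega_t$ consists
of $\asymp2^{\gamma_*t}$ disjoint cubes $Q$ satisfying (\ref{wts}). Put
$d\mm=dx/|Q|$ on $Q$. Restriction to these cubes, followed by
multiplication by $v_Q|Q|^{1/q}$, is a bounded operator from
$L_{q,v}(\Omega)$ to $L_q(\mm)$. Let $K$ be the image of $\widehat M$.

Take a compactly supported function $\psi\in C^r(\R^d)$, $\psi\ne0$, such
that the functions $\psi(2^lx-k)$, $l\in\Z$, $k\in\Z^d$, are mutually
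orthogonal. A tensor product of Daubechies wavelets \cite{dau} will do.
Identify each cube $Q$ with $(0,1)^d$, and fix a large $l_0$. For $m=dl$
choose $\asymp2^m$ functions $\psi(2^{l+l_0}x-k)$ with disjoint supports
inside the cube. These are the functions $\psi_i$.

For $f=\psi_i/(v_Q|Q|^{1/q})$, relation (\ref{wts}) gives
$$
\|wf\|_{L_{p_0}}\lesssim2^{\alpha_*t-m/p_0},\qquad
\|\nabla^rf/g\|_{L_{p_1}}+\|f/(g\delta^r)\|_{L_{p_1}}\lesssim
2^{-\mu_*t+s_*m-m/p_1}.
$$
The right-hand sides are $2^{-\Phi_k(t,m,-m)}$, $k=0,1$. Thus Assumption
\ref{B} holds. Theorem \ref{low} gives the lower estimates and the
necessity of (C).

It remains to prove the necessity of (P). In the first example we may
assume that $\Gamma\subset\{x_1=0\}$. In both the first and the third
examples we then have $|x_1|\le\delta(x)$. Let $l<r$ and
$\delta^l\in L_{p_0,w}\setminus L_{q,v}$. A nonzero multiple of $x_1^l$
belongs to $M$. On each of the cubes above,
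$\|x_1^l\|_{L_q(Q)}\gtrsim\rho(Q)^l|Q|^{1/q}$. Summing over the cubes, we
see that $x_1^l\notin L_{q,v}$. Theorems \ref{t1}--\ref{t3} are proved.

{\bf Proof of Corollary \ref{cor}.} The inequalities (\ref{old}) imply (D).
To verify (C), note that
$$
s_\tau+1/q-1/p_\tau=\tau s'+1/q-1/p_0=(1-\tau)(1/q-1/p_0)+\tau s''.
$$
If $p_0\ge q$, any small $\tau>0$ satisfies (C). If $p_0<q$, this
expression vanishes at a point $\tau\in(0,1)$. At that point $p_\tau<q$ and
$\alpha_\tau=\Delta\hat\theta/s'>0$, so a slightly larger $\tau$ satisfies
(C). Hence (\ref{main}) holds for $M$; recall that the argument under (D)
in \S4 covers all three examples.

In the coordinates $t$, $N=\gamma_*t+m$, $k=u+m$ we have
$$
\Phi_1-\Phi_0=\Delta t-s'(N-k)-s_*k .
$$
Since $1\in I$, the set $F$ lies in
$$
\{N\ge1,\ \ 0\le k\le N,\ \ 0\le\Delta t\le s'(N-k)+s_*k\}.
$$
By (\ref{old}), $\gamma_*s'<\Delta$ and $\gamma_*s_*<\Delta$. So $m>0$ on
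this set, and the set is contained in $\Pi$. On it,
$$
\Psi=\Phi_1+u/q+\min\{0,\ k(1/2-1/\bar q)+N/\bar q-1/2\}.
$$
Thus $\Psi$ is affine on at most two polyhedra. Their vertices lie over the
points $(N,k)=(1,1)$, $(1,0)$, $(\bar q/2,0)$, with $t$ equal to its lower
or upper bound. The function $-(\Phi_1+u/q)$ equals $s''(N-k)+s_*k$ on the
lower bound and $\hat\theta(N-k)+\tilde\theta k$ on the upper one. So the
values of $-\Psi$ at the vertices are the six numbers in the table, and the
points in the table are the pairs $(\Delta t,N)$.

The compact convex set $F$ is the convex hull of the vertices it contains.
Hence $S$ is its projection, and the four cases of the corollary correspond
to $(j_1,j_2)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. Finally, let $j_1=1$. Then
$y_7=y_8=0$, and (\ref{dual}) gives $\alpha_\tau=\gamma_*\kappa$ and
$\tau s'+1/q-1/p_0=\kappa$. Solving these equations, we find
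$\kappa=\hat\theta$. \hfill$\square$

\begin{Rem}\label{r1}
\rm Theorem \ref{t1}(c) fails for general John domains. Let $d=2$, $r=1$,
$p_0=p_1=q=2$, $\Gamma=\{0\}$, $\beta=-4$, $\sigma=2$, $\lambda=3$. Then
(C) and (P) hold. Put $\rho_j=2^{-j!}$ and use polar coordinates
$(|x|,\varphi)$. From the half-disc $|x|<1$, $0<\varphi<\pi$, remove for
each $j\ge3$ the arc $|x|=4\rho_{j+1}$, $\varphi\le\pi/4$, and the segment
$4\rho_{j+1}\le|x|\le\rho_j$, $\varphi=\pi/4$. The result is a John domain:
one leaves each of the pockets so formed outwards along its bisector, and
then passes to the ray $\varphi=\pi/2$.

Let $\psi$ be smooth, equal to 1 on $[0,1/2]$ and to 0 on $[3/4,\infty)$.
Put $f_j=\rho_{j+1}\psi(|x|/\rho_j)$ in the $j$th pocket and $f_j=0$
elsewhere. Then $\|wf_j\|_{L_2}\lesssim1$ and
$\|\nabla f_j/g\|_{L_2}\lesssim\rho_{j+1}\rho_j^{-4}\le1$, whereas
$\|vf_j\|_{L_2}\asymp\rho_{j+1}^{-1}$. So $M$ is unbounded. On the
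half-disc itself, with the same parameters, $M$ is relatively compact by
Theorem \ref{t1}. Thus no answer for all John domains can depend on the
numerical parameters alone.
\end{Rem}

\begin{Rem}\label{r2}
\rm The exclusion of integers in Theorem \ref{t2}(c) cannot be dropped. Let
$\Omega$ be a cube with a vertex at the origin, $\Gamma=\{0\}$, $\gamma=0$,
$p_0=p_1=q$ and $\lambda=d/q$. Let $\alpha_*<0$ and $-1<\mu_*<0$, so that
(C) holds. Take a nonzero $\psi\in C_0^\infty(1,2)$ and put
$f_t=\psi(2^{-t}\log(1/|x|))$. Then
$$
\|wf_t\|_{L_q}+\|\nabla^rf_t/g\|_{L_q}\lesssim
\bigl(2^{\alpha_*t}+2^{-(1+\mu_*)t}\bigr)\|vf_t\|_{L_q},
$$
and $M$ is unbounded in $L_{q,v}(\Omega)$.
\end{Rem}

\end{document}
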